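# A short elementary proof of the Goldenshluger–Lepski oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the $L_s$ oracle inequalities of Goldenshluger and Lepski for bandwidth selection in kernel density estimation. It treats their selection rule unchanged, for every $s\in[1,\infty)$ and a continuum of anisotropic bandwidths. It uses no chaining, peeling or covering numbers, and neither Talagrand's nor Rosenthal's inequality. It also improves the leading constant and the exponents in the remainder. One corner case of the printed theorem is false, and we correct it.

## 1. Introduction

### The selection rule

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $\mathbb R^d$, and fix $s,q\in[1,\infty)$. If $s\ge2$, assume $f\le f_\infty$, where $f_\infty\ge1$. If $s<2$, the density is arbitrary. Write $\|Z\|_{(p)}=(\mathbb E|Z|^p)^{1/p}$. The risk of an estimator is $\mathcal R[\hat f]=\big\|\,\|\hat f-f\|_s\big\|_{(q)}$.

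The kernel $K$ has integral 1, is supported in $Q=[-\frac12,\frac12]^d$, is $L_K$-Lipschitz, and is bounded by $k_\infty$. Hölder's inequality gives $\|K\|_r\ge1$ for all $r\geq1$. Put $V_h=\prod_jh_j$, and $G_h=V_h^{-1}G(\cdot/h)$ for any function $G$. The estimators are
$$\hat f_h=\frac1n\sum_iK_h(\cdot-X_i),\qquad h\in\mathcal H=\prod_j[h_j^{\min},h_j^{\max}]\subset(0,1]^d .$$
Write $V_{\min}$ and $V_{\max}$ for the extreme values of $V_h$ on $\mathcal H$.

For a bounded, compactly supported function $U$, put
$$\rho(U)=n^{1/s-1}\|U\|_s,\qquad \nu(U)=n^{-1/2}\|U\|_2,\qquad \hat\Sigma(U)=\frac1n\Big\|\Big(\sum_iU^2(\cdot-X_i)\Big)^{1/2}\Big\|_s .$$
With $D_s=15s/\ln s$, the majorant of [1] is
$$g=\begin{cases}128\rho,&s<2,\\ \frac{25}3\rho,&s=2,\\ 32\max\{D_s(\hat\Sigma+2\rho),\ \nu\},&s>2.\end{cases}$$
Set $m(h,\eta)=g(K_\eta)+g(K_h*K_\eta)$ and $m^*(h)=\sup_{\eta\in\mathcal H}m(\eta,h)$. The selected bandwidth $\hat h$ is a measurable minimizer over $\mathcal H$ of
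$$\hat R_h=\sup_{\eta\in\mathcal H}\big[\|K_\eta*\hat f_h-\hat f_\eta\|_s-m(h,\eta)\big]_++m^*(h).$$

### The result

Let $\gamma=\min\{1-1/s,\,1/2\}$. Let $F=1$ if $s\le2$ and $F=f_\infty$ if $s>2$. Put $\mathcal H'=\prod_j[h_j^{\min}/e,\,h_j^{\max}]$ and
$$u_h=\max\{(nV_h)^{-\gamma},(nV_h)^{1/s-1}\},\qquad 
x_h=\frac19\begin{cases}n^{2/s-1},&s<2,\\ \min\{(f_\infty V_h^{2/s})^{-1},\ n^{1/s}\},&s\ge2.\end{cases}$$
Thus $u_h=(nV_h)^{-\gamma}$ if $s\le2$ or $nV_h\ge1$. Unless stated otherwise, constants depend only on $L_K,k_\infty,d,q$, and on $s$ when $s>2$.

**Theorem.** For every $n$ and every $\mathcal H$,
$$\mathcal R[\hat f_{\hat h}]\le\inf_{h\in\mathcal H}\Big\{(1+2\|K\|_1)\mathcal R[\hat f_h]+C_0\sqrt F\,u_h\Big\}+CF^{(d+1)/2}\Big(\int_{\mathcal H'}u_h^q\,e^{-x_h}\frac{dh}{V_h}\Big)^{1/q}.\tag{1}$$
One can take $C_0=256(1+\|K\|_1)\|K\|_s$ for $s<2$, and $C_0=\frac{50}3(1+\|K\|_1)\|K\|_2$ for $s=2$.

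Section 2 contains the whole proof. Section 3 reads off the main results of [1], its Theorems 1 and 2. Section 4 settles the case of extremely small bandwidths, where the printed Theorem 1 needs a correction.

### Previous results

The proof in [1] imports its key uniform bounds from the 67-page paper [2]. Those bounds rest on Bousquet's form of Talagrand's inequality [3], Rosenthal's inequality with the constant of [4], chaining and peeling. They are needed for both families $\{K_h\}$ and $\{K_h*K_\eta\}$. For $s>2$, the random majorant must also be controlled uniformly.

Lepski [5] gives an abstract version of the deterministic step, with the uniform bounds as a hypothesis. Lacour and Massart [6] give a short proof from a Talagrand-type inequality, for a modified rule with $s=2$, $d=1$ and finite $\mathcal H$. I know of no proof of the full result other than that of [1, 2].

### What is new

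1. A pathwise inequality (Lemma 1) removes the two-parameter family $\{K_h*K_\eta\}$ from the probabilistic analysis.
2. One leave-one-out computation (Lemma 2) replaces both Talagrand's and Rosenthal's inequalities.
3. Morrey's inequality, applied to a *positive part* (Lemma 4), reduces the supremum over $\mathcal H$ to bounds at a single bandwidth. The random majorant needs no separate uniform treatment, because it is a norm.

The symmetric comparison in Lemma 1 is the mechanism of [1, 5]. Lemma 2 is in the spirit of Stein's method for concentration [7] and of Pinelis's use of smoothness of the norm [8]. Bounding random fields through Sobolev embeddings is classical; see [9].

## 2. Proof of the theorem

Put
$$\xi(U)=\frac1n\sum_iU(\cdot-X_i)-U*f,\qquad \zeta=\sup_{\eta\in\mathcal H}\big[\|\xi(K_\eta)\|_s-g(K_\eta)\big]_+ .$$

### Step 1. A pathwise inequality

**Lemma 1.** For every sample and every $h\in\mathcal H$,
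$$\|\hat f_{\hat h}-f\|_s\le(1+2\|K\|_1)\|\hat f_h-f\|_s+2(1+\|K\|_1)g(K_h)+2\zeta .$$

*Proof.* By definition,
$$\|K_\eta*\hat f_h-\hat f_\eta\|_s\le\hat R_h-m^*(h)+m^*(\eta).$$
Exchange $h$ and $\eta$ and add. Since $K_\eta*\hat f_h=K_h*\hat f_\eta$, this gives $\|\hat f_h-\hat f_\eta\|_s\le\hat R_h+\hat R_\eta$. Hence $\|\hat f_{\hat h}-\hat f_h\|_s\le2\hat R_h$.

Now use the identity
$$K_\eta*\hat f_h-\hat f_\eta=K_\eta*(\hat f_h-f)-\xi(K_\eta).$$
With Young's inequality and $m(h,\eta)\ge g(K_\eta)$, it gives
$$\hat R_h\le\|K\|_1\|\hat f_h-f\|_s+\zeta+m^*(h).$$
Finally, $g$ is a translation-invariant norm, so Minkowski's integral inequality gives $g(K_\eta*K_h)\le\|K\|_1g(K_h)$. Thus $m^*(h)\le(1+\|K\|_1)g(K_h)$. ∎

### Step 2. Concentration for one function

Let $s'$ be the conjugate exponent of $s$, and write $\langle v,w\rangle=\int vw$. Define
$$\sigma^2(U)=\frac1n\sup_{\|w\|_{s'}\le1}\mathbb E\langle w,U(\cdot-X_1)\rangle^2,$$
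and, for $s>2$, put $\Sigma^2(U)=n^{-1}\|U^2*f\|_{s/2}$. We omit the argument $U$ when it is clear.

**Lemma 2.** Let $z>0$ satisfy $z\ge32^{1/s}\rho$ if $s\le2$, and $z\ge D_s\max\{\Sigma,\rho\}$ if $s>2$. Let $\lambda>0$ satisfy $8\lambda\sigma^2\le z$ and $6\lambda\|U\|_s\le n$. Then
$$\mathbb P\{\|\xi(U)\|_s>z+t\}\le e^{-\lambda t}\qquad(t\ge0).$$

*Proof.* Write $S=\xi(U)=\sum_iY_i$, where $Y_i=n^{-1}(U(\cdot-X_i)-U*f)$. The $Y_i$ are i.i.d. and centered. They satisfy $\|Y_i\|_s\le b:=2\|U\|_s/n$, and $\lambda b\le1/3$. Put
$$Y=Y_n,\qquad S'=S-Y,\qquad Z=\|S\|_s,\qquad Z'=\|S'\|_s .$$
Let $\psi(x)=|x|^{s-1}\operatorname{sgn}x$ and $w=\psi(S'/Z')$, with $w=0$ if $Z'=0$. Then $\|w\|_{s'}\le1$ and $\langle w,S'\rangle=Z'$. Set
$$a=\langle w,Y\rangle,\qquad\Gamma=\langle\psi(S)-\psi(S'),Y\rangle\ge0,$$
so that $\langle\psi(S),Y\rangle=Z'^{\,s-1}a+\Gamma$.

*A deterministic estimate.* We have $Z\ge\langle w,S\rangle=Z'+a$. Convexity of $|x|^s$ gives
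$$sZ'^{\,s-1}(Z-Z')\le Z^s-Z'^{\,s}\le s\langle\psi(S),Y\rangle .$$
Hence $0\le Z'^{\,s-1}(Z-Z'-a)\le\Gamma$. Since $|a|\le b$,
$$Z'^{\,s-1}(Z-Z')\,a\le Z'^{\,s-1}a^2+b\Gamma.\tag{2}$$

*Averaging over $X_n$.* Let $\mathbb E_n$ denote expectation over $X_n$ alone, and let $T=\max\{Z',z\}$. We claim that
$$\mathbb E_na=0,\qquad n\lambda Z'^{\,s-1}\mathbb E_na^2\le T^s/8,\qquad n\,\mathbb E_n\Gamma\le T^s/8.\tag{3}$$
The first holds because $Y$ is centered, and the second because $n\mathbb E_na^2\le\sigma^2$. For $s\le2$, the bound $|\psi(x+y)-\psi(x)|\le2^{2-s}|y|^{s-1}$ gives
$$n\Gamma\le2^{2-s}nb^s=4\rho^s\le z^s/8.$$

For $s>2$, we use
$$(\psi(x+y)-\psi(x))\,y\le s(|x|+|y|)^{s-2}y^2\le s^{3/2}|x|^{s-2}y^2+s(D_s/2)^{s-2}|y|^s .$$
The first inequality is the mean value theorem. In the second, the first term suffices if $|y|\le|x|\ln s/(2s)$, and otherwise $|x|+|y|\le D_s|y|/2$. Pointwise, $n\mathbb E_nY^2\le n^{-1}U^2*f$. So Hölder's inequality and $D_s\ge8s^{3/4}$ give
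$$n\,\mathbb E_n\Gamma\le s^{3/2}\Sigma^2Z'^{\,s-2}+4sD_s^{s-2}\rho^s\le T^s/64+T^s/16 .$$
This proves (3).

*Conclusion.* Let $\Phi(x)=x^se^{\lambda x}$, which is increasing and convex on $[0,\infty)$. Since $Z^s=\sum_i\langle\psi(S),Y_i\rangle$, symmetry and $\mathbb E_na=0$ give
$$\mathbb E\Phi(Z)=n\,\mathbb E\big[e^{\lambda Z}\Gamma+(e^{\lambda Z}-e^{\lambda Z'})Z'^{\,s-1}a\big].$$
Write $e^{\lambda Z}-e^{\lambda Z'}=\lambda e^{\lambda\tilde Z}(Z-Z')$, where both $Z$ and $\tilde Z$ are at most $Z'+b$. Apply (2), then $e^{\lambda b}(1+\lambda b)\le2$, then (3):
$$\mathbb E\Phi(Z)\le2n\,\mathbb E\big[e^{\lambda Z'}(\Gamma+\lambda Z'^{\,s-1}a^2)\big]\le\tfrac12\mathbb E\Phi(T)\le\tfrac12\mathbb E\Phi(Z')+\tfrac12\Phi(z).$$
Since $S'=\mathbb E_nS$, Jensen's inequality gives $\mathbb E\Phi(Z')\le\mathbb E\Phi(Z)$, and this is finite because $Z\le nb$. Therefore $\mathbb E\Phi(Z)\le\Phi(z)$. By Markov's inequality,
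$$\mathbb P\{Z>z+t\}\le\Phi(z)/\Phi(z+t)\le e^{-\lambda t}.\qquad∎$$

### Step 3. One bandwidth

Define a random norm and a failure probability by
$$N(U)=\|\xi(U)\|_s+g(U),\qquad\pi_h=\mathbb P\{\|\xi(K_h)\|_s>g(K_h)-u_h\}.$$

**Lemma 3.** Let $h\in(0,1]^d$.

(a) If $|G|\le M\mathbf 1_Q$ and $p\ge1$, then $\|N(G_h)\|_{(p)}\le C\sqrt F\,u_h$. Here $C$ depends only on $M$ and $p$, and on $s$ when $s>2$.

(b) $\pi_h\le2e^{-2x_h}$.

*Proof.* For $U=G_h$ we have
$$\sigma^2\le n^{1-2/s}\rho^2,\qquad \sigma^2\le f_\infty V_h^{2/s}\nu^2\quad(s\ge2),\qquad\Sigma^2\le f_\infty\nu^2\quad(s>2).\tag{4}$$
The first is Hölder's inequality. For the second, let $1/r=1/2+1/s$. Young's inequality gives $n\sigma^2\le f_\infty\|U\|_r^2$, and Hölder's inequality on the support gives $\|U\|_r\le V_h^{1/s}\|U\|_2$. The third follows from Young's inequality and $\|f\|_{s/2}\le f_\infty$.

(a) By (4), $\rho$ and $\sigma$ are at most $M\sqrt Fu_h$, and so are $\nu$ and $\Sigma$ when $s>2$. Lemma 2 therefore applies with $z=C\sqrt Fu_h$ and $\lambda=1/(8z)$. Integrating the tail gives
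$$\big\|\,\|\xi(G_h)\|_s\big\|_{(p)}\le C\sqrt Fu_h.\tag{5}$$
It remains to bound $\hat\Sigma$ when $s>2$. By the triangle inequality,
$$\hat\Sigma^2\le\Sigma^2+(nV_h)^{-1}\|\xi((G^2)_h)\|_{s/2}.$$
Apply (5) with $G^2$ and $s/2$ in place of $G$ and $s$. The last term then has $\|\cdot\|_{(p)}$-norm at most
$$Cf_\infty(nV_h)^{-1}\max\{1,(nV_h)^{2/s-1}\}=Cf_\infty u_h^2 .$$

(b) Take $U=K_h$. Let $v=\rho$ if $s\le2$, and $v=\max\{\rho,\nu\}$ if $s>2$. Then $v\ge u_h$. Also $9x_h\le n^{1/s}$, and $9x_h\sigma^2\le v^2$ by (4). Choose
$$\lambda=\frac{3x_h}{2v},\qquad z=\begin{cases}32\rho,&s<2,\\6\rho,&s=2,\\ \max\{D_s\Sigma,D_s\rho,2\nu\},&s>2.\end{cases}$$
Then $8\lambda\sigma^2\le\frac43v\le z$ and $6\lambda\|U\|_s/n=9x_hn^{-1/s}\rho/v\le1$. Lemma 2 gives
$$\mathbb P\{\|\xi(U)\|_s>z+\tfrac43v\}\le e^{-2x_h}.$$
It suffices to show that $g\ge z+\frac73v$ except with probability at most $e^{-2x_h}$. For $s\le2$ this inequality always holds. For $s>2$ we even have $g\ge16z$, unless $\Sigma>\rho$ and $\hat\Sigma<\Sigma/2$.

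So suppose $s>2$ and $\Sigma>\rho$. Choose $w\ge0$ of norm one in the dual of $L_{s/2}$ with $\langle w,U^2*f\rangle=n\Sigma^2$. The variables $\tau_i=\langle w,U^2(\cdot-X_i)\rangle/\|U\|_s^2$ are independent and lie in $[0,1]$. Moreover,
$$\sum_i\tau_i\le n^{2/s}\hat\Sigma^2/\rho^2,\qquad\mu:=\mathbb E\sum_i\tau_i=n^{2/s}\Sigma^2/\rho^2\ge9x_h .$$
Since $e^{-t}\le1-t/2$ on $[0,1]$,
$$\mathbb P\{\hat\Sigma<\Sigma/2\}\le\mathbb P\Big\{\sum_i\tau_i<\mu/4\Big\}\le e^{\mu/4}\prod_i\mathbb Ee^{-\tau_i}\le e^{-\mu/4}\le e^{-2x_h}.\qquad∎$$

### Step 4. All bandwidths

We use Morrey's inequality: if $p>d$ and $\phi\ge0$ is Lipschitz on a unit cube $I\subset\mathbb R^d$, then
$$\sup_I\phi^p\le C_{d,p}\int_I(\phi+|\nabla\phi|)^p.\tag{6}$$
To prove it, fix $\theta\in I$. For almost every $y\in I$,
$$\phi(\theta)\le\phi(y)+\sqrt d\int_0^1|\nabla\phi(\theta+t(y-\theta))|\,dt .$$
Take $L_p(I)$-norms in $y$. After a change of variables, the last term contributes at most $\sqrt d\,\|\nabla\phi\|_{L_p(I)}\int_0^1t^{-d/p}dt$, which proves (6).

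**Lemma 4.** $\displaystyle\ \mathbb E\zeta^q\le CF^{(q+d)/2}\int_{\mathcal H'}u_h^q\,\pi_h^{1/2}\,\frac{dh}{V_h}$.

*Proof.* Use the coordinates $\theta_j=\ln h_j$, so that $d\theta=dh/V_h$. Put $p=q+d$ and
$$\Delta(U)=\|\xi(U)\|_s-g(U),\qquad\phi(\theta)=\big[1+\Delta(K_h)/u_h\big]_+ .$$
The triangle inequality gives $|\Delta(U)-\Delta(U')|\le N(U-U')$.

Because $K$ is Lipschitz, $\partial K_h/\partial\theta_j=(K^j)_h$, where
$$K^j(x)=-K(x)-x_j\partial_jK(x),\qquad |K^j|\le(k_\infty+L_K)\mathbf 1_Q\quad\text{a.e.}$$
By dominated convergence this derivative exists in $L_s\cap L_2$, and hence in the norm $N$. Also, $\ln u_h$ is 1-Lipschitz in each $\theta_j$. So $\phi$ is locally Lipschitz, and almost everywhere
$$|\partial_j\phi|\le u_h^{-1}\big[N(K_h)+N((K^j)_h)\big].$$

Every zero of $\phi$ is a minimum, so $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$. Consequently, almost everywhere,
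$$\phi+|\nabla\phi|\le W_h\mathbf 1\{\phi>0\},\qquad W_h:=1+u_h^{-1}\Big[(d+1)N(K_h)+\sum_jN((K^j)_h)\Big].$$

Suppose $h\in\mathcal H$ and $\Delta(K_h)>0$. Then $\phi(\theta)\ge1$, so $\Delta(K_h)^q\le u_h^q\phi(\theta)^p$. Apply (6) on the cube $\theta-[0,1]^d$. Its points correspond to bandwidths $\eta\in\mathcal H'$ with $u_\eta\ge u_h$. Therefore, for every sample,
$$\zeta^q\le C\int_{\mathcal H'}u_\eta^q\,W_\eta^p\,\mathbf 1\{\Delta(K_\eta)>-u_\eta\}\,\frac{d\eta}{V_\eta}.$$
Take expectations and apply Cauchy–Schwarz at each $\eta$. Lemma 3(a) gives $\|W_\eta\|_{(2p)}\le C\sqrt F$, and the lemma follows. ∎

**Proof of the theorem.** Take $\|\cdot\|_{(q)}$-norms in Lemma 1. The term $g(K_h)$ is explicit for $s\le2$, and is bounded by Lemma 3(a) for $s>2$. Bound $\zeta$ by Lemmas 4 and 3(b), and use $(q+d)/q\le d+1$. ∎

## 3. The statements of Goldenshluger and Lepski

Let $A=\prod_j[1\vee\ln(h_j^{\max}/h_j^{\min})]$ and $B=1\vee\log_2(V_{\max}/V_{\min})$. Theorems 1 and 2 of [1] assert
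$$\mathcal R[\hat f_{\hat h}]\le\inf_{h\in\mathcal H}\big\{(1+3\|K\|_1)\mathcal R[\hat f_h]+C'\sqrt F(nV_h)^{-\gamma}\big\}+CA^{4/q}n^{1-\gamma}E\tag{7}$$
in the following cases. In the last row, $b_{n,s}>0$ is an explicit quantity whose value we do not need.

| Range | Hypotheses | $E$ |
|---|---|---|
| $s<2$ | $n\ge4^{2s/(2-s)}$ | $\exp\{-2n^{2/s-1}/(37q)\}$ |
| $s=2$ | $f_\infty^2V_{\max}+4n^{-1/2}\le\frac18$ | $\exp\{-1/(16q[f_\infty^2V_{\max}+4n^{-1/2}])\}$ |
| $s>2$ | $nV_{\min}>C_1>1$, $V_{\max}\ge n^{-1/2}$, $n\ge C_2(L_K,k_\infty,f_\infty,d,s)$ | $B^{1/q}\big[e^{-cb_{n,s}}+\exp\{-c/(f_\infty V_{\max}^{2/s})\}\big]$ |

For $s\le2$, the constant $C'$ depends on $K$ only. Theorem 1 of [1] calls it "absolute", but the introduction of [1] states the dependence on $K$. The proof there gives $384(1+\|K\|_1)k_\infty$ for $s<2$, which exceeds our $C_0$.

Put $x_*=x_{h^{\max}}$. Since $\int_{\mathcal H'}dh/V_h\le2^dA$, the remainder in (1) is at most
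$$CF^{(d+1)/2}A^{1/q}\,u_{h^{\min}}\,e^{-x_*/q}.\tag{8}$$

**The case $s>2$.** The hypotheses give $u_h=(nV_h)^{-1/2}\le1$ on $\mathcal H$ and $x_*=1/(9f_\infty V_{\max}^{2/s})$. For $n\ge f_\infty^{d+1}$ we have $F^{(d+1)/2}\le n^{1/2}$. So (7) holds with $c=1/9$, without the factor $B^{1/q}$ or the term $e^{-cb_{n,s}}$.

**The case $s\le2$.** For $s<2$ we have $x_*=n^{2/s-1}/9$. For $s=2$ we have $x_*\ge1/(9[f_\infty V_{\max}+n^{-1/2}])$. In both cases $e^{-x_*/q}\le E$. So (7) holds, for all $n$ and $\mathcal H$, with the prefactor $n^{1-\gamma}$ replaced by $(nV_{\min})^{-\gamma}$.

This prefactor is at most the printed one whenever $nV_{\min}^\gamma\ge1$. That condition always holds for $s=1$, and it holds for all $s\le2$ if $V_{\min}\ge n^{-2}$. Section 4 treats smaller $V_{\min}$.

**The remainder can usually be dropped.** Fix $\kappa>0$. On the part of $\mathcal H'$ where $V_h\ge e^{-d}n^{-\kappa}$, we have $x_h\ge cV_h^{-\alpha}$ for some $c,\alpha>0$. There,
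$$u_h^q/V_h\le n^{-\gamma q}V_h^{-q-1}\le C_\kappa n^{-\gamma q}e^{x_h/3},$$
where $C_\kappa$ may also depend on $s$ and $f_\infty$. This part of the integral in (1) is therefore at most
$$C_\kappa\,n^{-\gamma q}e^{-2x_*/3}.\tag{9}$$
Since $n^{-\gamma}\le u_h$, the condition $V_{\min}\ge n^{-\kappa}$ alone gives
$$\mathcal R[\hat f_{\hat h}]\le\inf_{h\in\mathcal H}\big\{(1+2\|K\|_1)\mathcal R[\hat f_h]+C'_\kappa u_h\big\}.$$
In particular, $V_{\max}$ need not tend to zero.

## 4. Complement: extremely small bandwidths

Let $1<s\le2$. The general moment bound in [2, Corollary 1] contains the largest value of the majorant as a factor, as (8) does. This factor is missing from (7), and the omission matters.

**Proposition 1.** Inequality (7) is false under the printed hypotheses alone.

*Proof.* Take $d=1$, $K(x)=(2-4|x|)_+$, $f=\mathbf 1_{[0,1]}$ and $\mathcal H=[\varepsilon,1/16]$. Fix $n$ satisfying the printed hypothesis and $512n^{-\gamma}\le1/10$. Then $m^*(\varepsilon)\le2g(K_\varepsilon)\le\varepsilon^{-\gamma}/10$.

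Since $\int|x|K(x)\,dx=1/6$ and $\|K'\|_s=4$, every $\eta\ge\varepsilon$ satisfies
$$\|K_\varepsilon*K_\eta-K_\eta\|_s\le\tfrac\varepsilon6\|(K_\eta)'\|_s\le\tfrac23\varepsilon^{-\gamma}.$$
Thus $\hat R_\varepsilon\le\frac{23}{30}\varepsilon^{-\gamma}$ for every sample.

With probability $\varepsilon^{2n}$, all observations lie in $[0,\varepsilon^2]$. On that event, Hölder's inequality gives $\|\hat f_\eta\|_s\ge(\eta+\varepsilon^2)^{-\gamma}$ for all $\eta$. So, uniformly in $h\ge\sqrt\varepsilon$,
$$\hat R_h\ge\|\hat f_\varepsilon\|_s-\|K_h\|_s-m^*(\varepsilon)\ge\big(\tfrac9{10}-o(1)\big)\varepsilon^{-\gamma}\qquad(\varepsilon\to0).$$
For small $\varepsilon$ this forces $\hat h<\sqrt\varepsilon$ on the event. Hence
$$\mathcal R[\hat f_{\hat h}]\ge\varepsilon^{2n/q}\big((2\sqrt\varepsilon)^{-\gamma}-1\big).$$
For $q>4n/\gamma$ this grows like a power of $1/\varepsilon$, whereas the right side of (7) is $O(\ln^{4/q}(1/\varepsilon))$. ∎

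One repair is the prefactor in (8). The other is to keep (7) exactly as printed and raise the threshold on $n$.

**Proposition 2.** There is $n_0=n_0(L_K,k_\infty,d,q,s)$ such that, under the printed hypotheses and for $n\ge n_0$, inequality (7) holds with no restriction on $V_{\min}$.

*Proof.* Put $k=\lceil6q\rceil+16$ and $\rho=\rho(K_h)$, and let $n\ge k^2$. Say that two observations *collide* if, for every $j$, their $j$th coordinates differ by at most $h_j$. Let $\beta_h$ be the probability that $X_1$ and $X_2$ collide.

Except with probability at most $(n^2\beta_h)^k$, there are no $k$ disjoint colliding pairs. In that case, deleting a maximal family of disjoint colliding pairs leaves kernels with disjoint supports. Thus
$$\|\hat f_h\|_s\le(n^{1/s}+2k)\|K_h\|_s/n\le3\rho.$$
If $n^3\beta_h\le1$, it follows that $\|K_h*f\|_s\le\mathbb E\|\hat f_h\|_s\le3\rho+\|K_h\|_s/n\le4\rho$. Since $7\rho\le g(K_h)-u_h$, we get
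$$\pi_h\le(n^3\beta_h)^k.\tag{10}$$
This bound is trivial if $n^3\beta_h>1$.

*The case $s=2$.* The printed hypothesis gives $f_\infty V_h\le V_h^{1/2}$. Split the integral in Lemma 4 at $V_h=n^{-12}$.

On the part $V_h>n^{-12}$, use Lemma 3(b) and (9), whose constant is now independent of $f_\infty$. Since $e^{-2x_*/(3q)}\le E$, this part fits the printed remainder.

On the other part, $n^3\beta_h\le2^dn^3f_\infty V_h\le2^dV_h^{1/4}$. By (10), the integrand is at most $Cn^{-q/2}V_h\le Cn^{-q/2-12}$. For large $n$, its contribution to $2\|\zeta\|_{(q)}$ is at most $n^{-1/2}\le u_h$. Lemma 1 now gives (7).

*The case $s<2$.* We may assume $f\in L_s$, since otherwise (7) is trivial. The Hardy–Littlewood–Sobolev inequality [10, Theorem 4.3] says that convolution with $|x|^{-2\gamma}$ is bounded from $L_s(\mathbb R)$ to $L_{s'}(\mathbb R)$. Since $s\le s'$, Minkowski's inequality lets us apply it one coordinate at a time. With constants now allowed to depend on $s$, Fubini's theorem gives
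$$\int_{(0,\infty)^d}\beta_hV_h^{-2\gamma}\frac{dh}{V_h}=(2\gamma)^{-d}\iint\frac{f(x)f(y)}{\prod_j|x_j-y_j|^{2\gamma}}\,dx\,dy\le C\|f\|_s^2 .$$
Hölder's inequality also gives $\beta_hV_h^{-\gamma}\le2^d\|f\|_s$.

Let $r=\max\{q,2\}$. By Lemma 3(b) and (10),
$$\pi_h^{1/2}=\pi_h^{1/3}\pi_h^{1/6}\le2e^{-2x_*/3}n^{k/2}\beta_h^{r-1}.$$
Lemma 4, applied with $r$ in place of $q$, and the two bounds on $\beta_h$ yield
$$\mathbb E\zeta^r\le Cn^{k/2}\exp\{-2n^{2/s-1}/27\}\,(n^{-\gamma}\|f\|_s)^r .$$
Also, $\|f\|_s\le\|\hat f_h-f\|_s+\|K_h\|_s$ for every sample. So for large $n$ and every $h\in\mathcal H$,
$$2\|\zeta\|_{(q)}\le n^{-\gamma}\|f\|_s\le\mathcal R[\hat f_h]+\|K\|_su_h .$$
Since $2+2\|K\|_1\le1+3\|K\|_1$, Lemma 1 gives (7), in fact with no remainder. ∎
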